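# QCD corrections to the contribution of colored scalars to the $H^+W^-Z(\gamma)$ vertex

Claude

*Autonomous unpublished manuscript*

**Abstract** A color-octet scalar doublet can dominate the loop-induced $H^+W^-Z$ vertex of a two Higgs doublet model. Its contribution to $H^+\to W^+Z(\gamma)$ has so far been known at one loop. We derive the two-loop QCD corrections in closed form, at leading power in the ratio of the electroweak scale to the octet mass $M$ and for any $M_{H^+}<2M$. At zero momentum we also obtain the $WZ$ form factor for arbitrary octet mass splittings. It equals the octet contribution to $\Delta\rho$ times a factor that receives no correction at any order in $\alpha_s$. Its relative two-loop correction lies between $9\alpha_s/2\pi$ and $27\alpha_s/4\pi$ for every spectrum. For $M_{H^+}\le M$, the two octet form factors grow by 19–22% and 26–29% in the on-shell scheme. We also show that the $WZ$ form factor, previously reported to be non-decoupling, falls as $1/M^2$ for perturbative couplings.

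## 1 Introduction

The Higgs boson found at the Large Hadron Collider behaves as the standard model predicts, but it leaves the number of scalar doublets undetermined. A two Higgs doublet model (2HDM) contains a charged scalar $H^+$, whose couplings to $W^-Z$ and $W^-\gamma$ vanish at the tree level [1]. These vertices are therefore sensitive to new particles in loops. They have been computed at one loop in supersymmetry and the 2HDM [2–4], with an additional inert doublet [5], and recently in the CP-violating 2HDM [6,7]. Two-loop QCD corrections are available for decays of the neutral scalars to $V\gamma$ [8]. We know of none for the charged vertex.

Minimal flavour violation also admits a color-octet scalar doublet [9], which was combined with the 2HDM in [10]. Chakrabarty, Chakraborty and Ghosh [11] computed its one-loop contribution to $H^+W^-Z(\gamma)$. They found that it can exceed the colorless contribution to the $WZ$ form factor several times over, and reported that it does not decouple. They left the QCD corrections as an open problem. Our main results are the following.

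- The zero-momentum $WZ$ form factor obeys an identity, Eq. (3.7), that holds to all orders in $\alpha_s$ and for any mass splittings.
- Its two-loop term, Eq. (3.11), is an enhancement with upper and lower bounds that do not depend on the spectrum.
- For finite $M_{H^+}$, the two-loop form factors of both decays are given by Eqs. (3.15) and (3.18), up to power corrections that we specify.
- The octet contribution decouples at fixed quartic couplings.

The method is in the spirit of the Higgs low-energy theorems [12]. Symmetry reduces the two-loop vertex to three simpler functions. We take two of them from the literature: the gluonic correction to the squark contribution to $\Delta\rho$ [13], and the scalar-loop amplitude for $h\to\gamma\gamma$ [14] (see also [15]). The third is a scalar two-point function, closely related to Higgs decays into squarks [16] and to two-loop scalar self-energies [17]. We derive it in the form needed here.

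The paper is organised as follows. Section 2 fixes the model and the renormalisation scheme, and Sect. 3 derives the form factors. Section 4 treats constraints and decoupling, Sect. 5 gives the size of the corrections, and Sect. 6 concludes. Longer steps are collected in the Appendix.

## 2 Model description

The scalar sector contains two colorless doublets $\Phi_{1,2}$, with $\tan\beta=v_2/v_1$ and $v=246$ GeV, and an octet doublet $S^A=\big(S^+,(S_R+iS_I)/\sqrt2\big)^A$. With the real couplings of [10,11], the part of the potential bilinear in $S$ is

$$
\begin{aligned}
V={}&m_S^2S^{A\dagger}S^A+\tfrac12\Big\{\nu_1|\Phi_1|^2S^{A\dagger}S^A+\nu_2|\Phi_1^\dagger S^A|^2+\big[\nu_3(\Phi_1^\dagger S^A)^2+\text{h.c.}\big]+(\nu_i\to\omega_i,\ \Phi_1\to\Phi_2)\Big\}\\
&+\tfrac12\Big\{\kappa_1\Phi_1^\dagger\Phi_2\,S^{A\dagger}S^A+\kappa_2(\Phi_1^\dagger S^A)(S^{A\dagger}\Phi_2)+\kappa_3(\Phi_1^\dagger S^A)(\Phi_2^\dagger S^A)+\text{h.c.}\Big\}.
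\end{aligned}\tag{2.1}
$$

We denote the squared masses of $S^+,S_R,S_I$ by $x_+,x_R,x_I$, and set $M^2=x_+$ and $\Delta_{R,I}=x_{R,I}-x_+$. The charged Higgs enters through $V\supset H^+S^-(\lambda_RS_R+i\lambda_IS_I)+\text{h.c.}$ The $\overline{\rm MS}$ values of these parameters, marked by a bar, are

$$
\bar\Delta_{R,I}=\frac{v^2}{4}\big[(\nu_2\pm2\nu_3)c_\beta^2+(\omega_2\pm2\omega_3)s_\beta^2+(\kappa_2\pm\kappa_3)s_{2\beta}\big],\qquad
\bar\lambda_{R,I}=\frac1{2v}\frac{\partial\bar\Delta_{R,I}}{\partial\beta}.\tag{2.2}
$$

The $\lambda_{R,I}$ are the couplings $\lambda_{H^+S^-S_{R,I}}$ of [11].

We use the unitary gauge and collect the octet fields into $\psi=(S^+,S^-,S_R,iS_I)^T$. Up to counterterms,

$$
\mathcal L=\tfrac12(D_\mu\psi)^\dagger D^\mu\psi-\tfrac12\psi^\dagger\mathbb M\psi,\qquad D_\mu=D_\mu^{\rm QCD}-i\mathcal V_\mu,\tag{2.3}
$$

where

$$
\mathbb M=\mathbb M_0+H^+\Lambda+H^-\Lambda^\dagger+\dots,\qquad\mathbb M_0={\rm diag}(x_+,x_+,x_R,x_I),\tag{2.4a}
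$$

$$
\mathcal V_\mu=w_\mu T_++\bar w_\mu T_-+(b_\mu+n_\mu)T_Q+n_\mu T_N.\tag{2.4b}
$$

Here $w=gW^+/2$, $\bar w=gW^-/2$, $n=gZ/(2c_W)$ and $b=g(e_\gamma A+e_ZZ)$, with $e_\gamma=s_W$ and $e_Z=-s_W^2/c_W$. In terms of the $4\times4$ matrix units $E_{ij}$,

$$
\begin{gathered}
T_+=T_-^\dagger=E_{13}+E_{14}-E_{32}+E_{42},\qquad T_Q=E_{11}-E_{22},\qquad T_N=-E_{34}-E_{43},\\
\Lambda=\lambda_R(E_{13}+E_{32})+\lambda_I(E_{14}-E_{42}).
\end{gathered}\tag{2.5}
$$

Gluons do not distinguish the four real components of $S^A$. Equation (2.3) is therefore invariant under local $O(4)$ rotations, with $\mathbb M$ and $\mathcal V$ transforming as background fields.

We write $N_S=8$ for the color multiplicity and

$$
a_s=C_S\frac{\alpha_s}{\pi},\qquad C_S=3.\tag{2.6}
$$

Both $\bar\lambda_X$ and $\bar\Delta_X$ ($X=R,I$) belong to the traceless part of $\mathbb M$, which is irreducible under $O(4)$. QCD renormalises them by a common factor, so

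$$
\theta_X=\bar\lambda_X/\bar\Delta_X\tag{2.7}
$$

equals its bare value to all orders. We take the $x_i$ to be squared pole masses and define on-shell couplings by $\lambda_X=\theta_X\Delta_X$. The one-loop relation $x_i=\bar x_i\big[1+\frac{a_s}{4}\big(7-3\ln\frac{x_i}{\mu^2}\big)\big]$ [13] converts between the schemes. For small splittings it gives

$$
\frac{\lambda_X}{\bar\lambda_X(\mu)}=\frac{\Delta_X}{\bar\Delta_X(\mu)}=1+a_s\Big(1-\frac34\ln\frac{M^2}{\mu^2}\Big).\tag{2.8}
$$

In this limit $\lambda_X$ is the coupling to on-shell octets at zero momentum transfer.

## 3 Two-loop form factors for $H^+\to W^+Z(\gamma)$

### 3.1 Definitions and $H^+$–$W^+$ mixing

Scalar and gluon loops produce no Levi-Civita tensor. The octet part of the amplitude is thus $gM_WV_V^{\mu\nu}\epsilon^*_{W\mu}\epsilon^*_{V\nu}$, with

$$
V_V^{\mu\nu}=F_Vg^{\mu\nu}+G_V\frac{p_V^\mu p_W^\nu}{M_W^2},\qquad
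\hat F_V\equiv F_V+\frac{p_W\cdot p_V}{M_W^2}G_V,\qquad V=Z,\gamma.\tag{3.1}
$$

Our $F_V,G_V$ are the $F_{V,S},G_{V,S}$ of [11]. The electromagnetic Ward identity reads $\hat F_\gamma=0$, so it suffices to find $\hat F_Z$ and $G_V$. Color conservation forbids the emission of a single real gluon.

Let $\Gamma[\mathbb M,\mathcal V]$ be the effective action obtained by integrating out the colored fields. The colorless bosons are external and attach to octet lines. All internal vertices are those of QCD, including the $O(4)$-symmetric counterterms it requires. The functional $\Gamma$ is invariant under local $O(4)$.

The amplitude consists of the irreducible vertex, scalar–vector mixing and tadpoles. Mixing on an outgoing leg vanishes because $p\cdot\epsilon=0$. To treat $H^+\to W^{+*}\to W^+V$, consider

$$
\mathcal O=\bar w^\mu(i\partial_\mu+b_\mu)H^+.\tag{3.2}
$$

The Higgs kinetic terms linear in the Goldstone field are $v\,\mathcal O|_{H^+\to G^+}$. When only gauge fields are present, the Goldstone field equation therefore reads $i\partial\cdot\bar w=b\cdot\bar w$. In the unitary gauge this is the divergence of the $W$ equation, and the virtual $W$ obeys it.

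A mixing term $c\,\bar w^\mu i\partial_\mu H^+$ consequently acts as the contact term $-c\,b\cdot\bar w\,H^+$. Equivalently, $\mathcal O$ does not contribute to the amplitude, in agreement with the counterterm treatment of [5]. Tadpoles shift the vacuum expectation values. This adds only a multiple of $\mathcal O$, so they drop out as well.

We write $F_Z(0)$ for the form factor with $q^2=(p_W+p_V)^2$, $p_W^2$ and $p_V^2$ set to zero in the loop integrals. It describes the regime $M_{H^+},M_Z\ll M$.

### 3.2 An identity valid to all orders

To first order in $H^+$, the rotation $\psi\to(1+H^+\Theta-H^-\Theta^\dagger)\psi$ with

$$
\Theta=\theta_R(E_{13}-E_{32})+\theta_I(E_{14}+E_{42})\tag{3.3}
$$

removes $H^+$ from the mass matrix, since $\Lambda+[\mathbb M_0,\Theta]=0$. Hence, for the terms linear in $H^+$,

$$
\Gamma[\mathbb M,\mathcal V]=\Gamma[\mathbb M_0,\mathcal V'],\qquad
\mathcal V'_\mu=\mathcal V_\mu+H^+[\mathcal V_\mu,\Theta]+i\partial_\mu H^+\,\Theta.\tag{3.4}
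$$

Terms cubic in $\mathcal V'$ enter the vertex only through $\partial_\mu H^+$ and vanish at zero momentum. Massless gluons do not spoil this limit, because they couple to the background only through operators of dimension four or more. We thus need only the mass term of $\mathcal V'$.

This term is invariant under the group $O(2)\times Z_2\times Z_2$ that leaves $\mathbb M_0$ fixed, and the $O(2)$ gauge field stays massless. Its most general form is

$$
\mathcal L_m=\frac{N_S}{64\pi^2}\sum_{i,j}P_{ij}\,(\mathcal V'_\mu)_{ij}(\mathcal V'^\mu)_{ji}.\tag{3.5}
$$

The nonzero entries of the symmetric matrix $P$ are $P_{13}=P_{23}\equiv P_{+R}$, $P_{14}=P_{24}\equiv P_{+I}$ and $P_{34}\equiv P_{RI}$.

At $H^+=0$, Eq. (3.5) shifts the $W$ and $Z$ masses and gives

$$
\Delta\rho_S=\frac{N_S}{16\pi^2v^2}\,(P_{+R}+P_{+I}-P_{RI}).
$$

With the commutators of Appendix A.1, its part linear in $H^+$ is

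$$
\frac{N_S}{16\pi^2}\Big[(\theta_RP_{+R}+\theta_IP_{+I})\,\mathcal O+(\theta_R+\theta_I)(P_{+R}+P_{+I}-P_{RI})\,H^+\bar w\cdot n\Big].\tag{3.6}
$$

The first term does not contribute. Equating the second to $gM_WF_Z(0)\,H^+W^-\!\cdot Z$ yields

$$
\boxed{F_Z(0)=\frac{v}{2c_W}\Big(\frac{\lambda_R}{\Delta_R}+\frac{\lambda_I}{\Delta_I}\Big)\Delta\rho_S .}\tag{3.7}
$$

Only symmetry has been used, and the prefactor is the unrenormalised combination $\theta_R+\theta_I$. Equation (3.7) therefore holds to all orders in $\alpha_s$. The case $\Delta_X=0$ follows by continuity. It has long been known that both quantities measure custodial symmetry breaking [4]. Equation (3.7) makes that connection an equality.

### 3.3 Two loops at arbitrary mass splitting

At $\mathcal O(\alpha_s)$ each diagram has one closed octet line with both ends of a gluon attached to it. Its color factor is $N_SC_S$, and $P_{ij}=P(x_i,x_j)$.

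Djouadi et al. [13] showed that an unmixed squark doublet with squared pole masses $x,y$ gives $\Delta\rho=\frac{3G_F}{8\sqrt2\pi^2}\big[P_0+\frac{2\alpha_s}{3\pi}P_1\big]$ when gluon exchange is included. With $L=\ln(x/y)$, their functions are

$$
P_0=x+y-\frac{2xy}{x-y}L,\tag{3.8a}
$$

$$
P_1=x+y-\frac{2xy}{x-y}L\Big(2+\frac xyL\Big)+\frac{(x+y)x^2}{(x-y)^2}L^2-2(x-y)\,{\rm Li}_2\Big(1-\frac xy\Big).\tag{3.8b}
$$

Replacing $C_F=4/3$ by $C_S$ gives $P=\frac12P_0+\frac14a_sP_1$. Since $P$ is symmetric and $P(x,x)=0$,

$$
P_{+R}+P_{+I}-P_{RI}=-\int_{x_+}^{x_R}\!dx\int_{x_+}^{x_I}\!dy\;\partial_x\partial_yP.\tag{3.9}
$$

The dilogarithm drops out of the integrand. Appendix A.2 shows that $-\partial_x\partial_yP=\frac13\mathcal W\,(1+a_sk)$, where, with $u=L/2$,

$$
\mathcal W=6\int_0^1\frac{t(1-t)\,dt}{tx+(1-t)y},\qquad
k=\frac32\left[1+\frac{u\,(u\cosh u-\sinh u)}{\sinh u\,(\sinh u\cosh u-u)}\right].\tag{3.10}
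$$

Denoting the average over the rectangle in Eq. (3.9) by $\langle\cdots\rangle$, we obtain

$$
F_Z(0)=\frac{N_S\,\Xi}{96\pi^2vc_W}\big\langle\mathcal W\,(1+a_sk)\big\rangle,\qquad
\Xi\equiv\lambda_R\Delta_I+\lambda_I\Delta_R.\tag{3.11}
$$

The function $k$ is even, so take $u>0$. The fraction in $k$ is positive. It is at most $1/2$, because $u\le\sinh u$ and $2(u\cosh u-\sinh u)\le\sinh u\cosh u-u$. The latter holds since both sides vanish at $u=0$ and their derivatives are $2u\sinh u$ and $2\sinh^2u$. Thus $3/2<k\le9/4$. As $\mathcal W>0$, every spectrum satisfies

$$
\boxed{\frac92\frac{\alpha_s}{\pi}<\frac{F_Z^{\text{2-loop}}(0)}{F_Z^{\text{1-loop}}(0)}\le\frac{27}{4}\frac{\alpha_s}{\pi}.}\tag{3.12}
$$

The upper value is reached in the degenerate limit.

For the choice $M_{S^+}=M_{S_R}$ of [11], with $r=x_I/x_R$, Eq. (3.7) becomes

$$
F_Z(0)=-\frac{N_S\lambda_R}{32\pi^2vc_W}\,\partial_xP(x,x_I)\Big|_{x=x_R}=\frac{N_S\lambda_R}{16\pi^2vc_W}\big[f^{(0)}(r)+a_sf^{(1)}(r)\big],\tag{3.13a}
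$$

$$
f^{(0)}=\frac{2r^2\ln r-(3r-1)(r-1)}{4(r-1)^2},\tag{3.13b}
$$

$$
f^{(1)}=\frac14{\rm Li}_2\Big(1-\frac1r\Big)-\frac{6r^2-3r+1}{8(r-1)^3}\ln^2r+\frac{r(3r+1)}{4(r-1)^2}\ln r-\frac{5r-1}{8(r-1)}.\tag{3.13c}
$$

### 3.4 Two loops at finite $M_{H^+}$

We now keep $\tau=M_{H^+}^2/4M^2=\sin^2\vartheta<1$ fixed. Write $\mathbb M=M^2+Y$, with $Y=X+H^+\Lambda$ and $X={\rm diag}(0,0,\Delta_R,\Delta_I)$. Through two loops every cut contains two octets. Below threshold the amplitude is therefore analytic in $X$, $p_W^2$ and $p_V^2$, and we expand in these quantities.

**Order $X^0$.** Each diagram is an abelian diagram multiplied by a trace of the matrices (2.5). These obey ${\rm tr}\,\Lambda T_-=0$ and

$$
{\rm tr}\,\Lambda T_-T_Q={\rm tr}\,\Lambda T_QT_-=-{\rm tr}\,\Lambda T_-T_N=-{\rm tr}\,\Lambda T_NT_-=\lambda_R+\lambda_I.\tag{3.14}
$$

There is no mixing, and the order of the two gauge vertices along the loop is irrelevant. Diagram by diagram, the amplitude is that of a neutral scalar decaying into two virtual photons. It is transverse in both legs, which forces $\hat F_V\propto p_W^2p_V^2$ at this order.

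At $p_W^2=p_V^2=0$ the amplitude is reproduced by

$$
\frac{N_S\,\chi(\tau)}{384\pi^2M^2}H^+{\rm tr}\,\Lambda\mathcal V_{\mu\nu}\mathcal V^{\mu\nu}
=\frac{N_S(\lambda_R+\lambda_I)\chi(\tau)}{192\pi^2M^2}H^+\bar w_{\mu\nu}b^{\mu\nu},
$$

with linearised field strengths. Here $\chi=\chi_0+a_s\chi_1$ is the scalar-loop $h\to\gamma\gamma$ amplitude, normalised to $\chi_0(0)=1$. Hence

$$
\boxed{G_V=\frac{N_S\,e_VM_W^2(\lambda_R+\lambda_I)}{96\pi^2vM^2}\big[\chi_0(\tau)+a_s\chi_1(\tau)\big].}\tag{3.15}
$$

The closed form of $\chi_1$ follows from [14] and is given in Appendix A.4. One has

$$
\chi_0=\frac{3(\vartheta^2-\tau)}{\tau^2},\qquad
\chi_1=3+\frac{53}{18}\tau+\frac{1694}{675}\tau^2+2.146\,\tau^3+1.864\,\tau^4+\dots\tag{3.16}
$$

**Order $X^1$.** The leading term of $\hat F_Z$ comes from the part of $\Gamma$ quadratic in $Y$. By commuting covariant derivatives in the derivative expansion, this part can be written as

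$$
\frac{N_S}{64\pi^2}\int d^4x\;{\rm tr}\,Y\mathcal B(-D^2)Y+\Gamma_F,\qquad
\mathcal B(s)=\mathcal B(0)+\frac{s}{6M^2}\,\phi\Big(\frac{s}{4M^2}\Big).\tag{3.17}
$$

Here $D_\mu Y=\partial_\mu Y-i[\mathcal V_\mu,Y]$, and $\mathcal B$ is the two-point function of the octet bilinear. Every term of $\Gamma_F$ contains an explicit field strength.

We first show that $\Gamma_F$ does not contribute to $\hat F_V$ at $p_W^2=p_V^2=0$. At that point, contracting the full vertex with $p_{W\mu}p_{V\nu}$ gives $\hat F_V\,p_W\cdot p_V$, because all other tensor structures drop out. The contraction annihilates every linearised field strength.

The only remaining possibility is that both bosons come from the commutator in a single $\mathcal V_{\mu\nu}$. Since $X$ is constant, the rest of the operator then depends on $q$ alone and cannot supply an antisymmetric tensor. For the same reason $\Gamma_F$ induces no mixing.

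In the first term of Eq. (3.17), $\mathcal B(0)$ multiplies ${\rm tr}\,\Lambda X=0$. In the remainder we let $\phi$ act on $H^+\Lambda$ and use

$$
D^2X=-i[\partial\cdot\mathcal V,X]-[\mathcal V_\mu,[\mathcal V^\mu,X]].
$$

External bosons have $\partial\cdot\mathcal V=0$. In the vertex, both must therefore come from $D^2X$, as must the single $W$ in the mixing term. The operator $\phi$ reduces to the number $\phi(\tau)$.

What is left is $\frac{N_S}{64\pi^2}\frac{\phi(\tau)}{6M^2}{\rm tr}(D_\mu Y)^2$. This is Eq. (3.5) with $P_{ij}=(x_i-x_j)^2\phi(\tau)/6M^2$. Equation (3.6) then gives

$$
\boxed{\hat F_Z=\frac{N_S\,(\lambda_R\Delta_I+\lambda_I\Delta_R)}{96\pi^2vc_WM^2}\big[\phi_0(\tau)+a_s\phi_1(\tau)\big].}\tag{3.18}
$$

We compute $\phi=\phi_0+a_s\phi_1$ in Appendix A.3. The result is $\phi_0=3(1-\vartheta\cot\vartheta)/\tau$ and

$$
\phi_1=\frac{3}{2\tau}\Big[\Big(2-\frac1\tau\Big)\mathcal K+\Big(\frac{d\mathcal K}{d\vartheta}-6\vartheta\Big)\cot\vartheta-\Big(3-\frac1\tau\Big)\vartheta^2+4\Big],\tag{3.19a}
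$$

$$
\mathcal K=2\int_0^\vartheta dt\;t\,(2\vartheta-3t)(\cot t-2\tan t).\tag{3.19b}
$$

Equation (A.9) expresses $\mathcal K$ through trilogarithms. For small $\tau$,

$$
\phi_1=\frac94+\frac{19}{9}\tau+\frac{749}{450}\tau^2+1.353\,\tau^3+\dots\tag{3.20}
$$

### 3.5 Combined result and checks

The complete one-loop form factors are Eqs. (A.18) and (A.19) of [11], evaluated with pole masses and on-shell couplings. The overall sign of the photon form factors there must be reversed to match our covariant derivative. Adding the results of Sects. 3.3 and 3.4 and subtracting their overlap gives

$$
\hat F_Z=\hat F_Z^{\text{1-loop}}+a_s\frac{N_S\,\Xi}{96\pi^2vc_W}\Big[\langle\mathcal Wk\rangle+\frac{\phi_1(\tau)-9/4}{M^2}\Big],\tag{3.21a}
$$

$$
G_V=G_V^{\text{1-loop}}+a_s\frac{N_S\,e_VM_W^2(\lambda_R+\lambda_I)}{96\pi^2vM^2}\,\chi_1(\tau).\tag{3.21b}
$$

Let $\delta=\max|\Delta_X|/M^2$ and $\varepsilon=M_Z^2/M^2$. In units of $a_sN_S\max|\lambda_X|/(16\pi^2v)$, the omitted two-loop terms are $\mathcal O(\tau\delta^2,\varepsilon\delta,\varepsilon^2)$ in $\hat F_Z$ and $\mathcal O(\varepsilon\delta,\varepsilon^2)$ in $G_V$.

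The results pass the following checks.

- Equations (3.11) and (3.18) overlap at small splitting and small $\tau$, where they require $k(0)=\phi_1(0)$. Both equal $9/4$. The first value comes from the vacuum integrals of [13], and the second from the independent dispersive calculation of Appendix A.3.
- The value $\chi_1(0)=3$ is the relative two-loop coefficient of the scalar QED $\beta$ function, as the low-energy theorem [12] demands.
- At one loop, $f^{(0)}$ is the function $f_1$ of [11]. For $N_S=1$, Eq. (3.7) reproduces the inert-doublet terms in Eqs. (36) and (37) of [5].
- The function $\phi_0$ reproduces the momentum dependence of the Goldstone amplitude in Eq. (32) of [6], at first order in the splitting.

The limiting expressions (5.3a) and (5.3b) of [11] also contain a term proportional to $\lambda_I$, which is absent from Eq. (3.13a). The full expressions of [11] agree with our result. At zero momentum and $x_R=x_+$, the coefficients of $N_S\lambda_I/(16\pi^2vc_W)$ in Eqs. (A.18a) and (A.18b) of that paper are $\pm s_W^2\int_0^1dt\,(2t-1)\ln[tx_++(1-t)x_I]$, and they cancel.

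## 4 Constraints and decoupling

### 4.1 Oblique parameters

With $\Delta\rho_S=\alpha T_S$, Eq. (3.7) turns a limit on $T_S$ into a limit on the vertex that is free of QCD corrections. Suppose that the colorless scalars do not contribute to $T$, and take the range $\Delta T=0.07\pm0.12$ used in [11]. At two standard deviations, with $\alpha=1/128$,

$$
|F_Z(0)|\le1.4\times10^{-3}\;v\,|\theta_R+\theta_I|.\tag{4.1}
$$

A form factor of $10^{-2}$ therefore requires $v|\theta_R+\theta_I|\gtrsim7$. If the octet couples only to $\Phi_2$, then $v\theta_X=\cot\beta$ and $F_Z(0)=\alpha T_S\cot\beta/c_W$.

### 4.2 Perturbativity

Let $M_{\min}$ be the lightest octet mass. Since $\mathcal W\le1/M_{\min}^2$, Eq. (3.11) implies, through two loops,

$$
|F_Z(0)|\le\frac{N_S\,|\Xi|}{96\pi^2vc_WM_{\min}^2}\Big(1+\frac{27\alpha_s}{4\pi}\Big).\tag{4.2}
$$

By Eq. (2.2), $\Xi$ is $v^3$ times a quadratic form in the quartic couplings, up to the scheme conversion. It stays bounded when these couplings are perturbative. Together with Eqs. (3.15) and (3.18), this shows that all octet form factors fall at least as fast as $1/M^2$ at fixed $M_{H^+}$.

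The non-decoupling found in [11] refers to $M\to\infty$ at fixed $r\ne1$. That limit requires $\Delta_I=(r-1)M^2$, and hence quartic couplings that grow as $M^2/v^2$. At fixed couplings $r\to1$, and $f^{(0)}\simeq(r-1)/6\to0$.

## 5 Numerical results

The numbers in this section follow by direct substitution into the formulae above, with $c_W=0.88$ and $\alpha_s=0.09$, as appropriate near 1 TeV. Table 1 lists the correction factors $K_F=1+a_s\phi_1/\phi_0$ for $\hat F_Z$ and $K_G=1+a_s\chi_1/\chi_0$ for $G_{Z,\gamma}$.

**Table 1** Two-loop corrections in the on-shell scheme

| $M_{H^+}/M$ | $\phi_1/\phi_0$ | $\chi_1/\chi_0$ | $K_F$ | $K_G$ |
|---|---|---|---|---|
| 0 | 2.25 | 3.00 | 1.19 | 1.26 |
| 0.5 | 2.33 | 3.09 | 1.20 | 1.27 |
| 1 | 2.60 | 3.39 | 1.22 | 1.29 |

Where the octet $\hat F_Z$ dominates the amplitude, $\Gamma(H^+\to W^+Z)$ grows by the factor $K_F^2\simeq1.4$–$1.5$. The purely octet part of $\Gamma(H^+\to W^+\gamma)$ grows by $K_G^2\simeq1.6$–$1.7$.

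Bounds from unitarity and stability are usually imposed on running couplings. With $\overline{\rm MS}$ quartics and the pole mass $M$ as inputs, Eq. (2.8) gives, for small $\tau$ and $\delta$,

$$
K_F=1+a_s\Big(\frac{17}{4}-\frac32\ln\frac{M^2}{\mu^2}\Big),\qquad
K_G=1+a_s\Big(4-\frac34\ln\frac{M^2}{\mu^2}\Big).\tag{5.1}
$$

These equal 1.37 and 1.34 at $\mu=M$. QCD running alone changes the one-loop $\hat F_Z$ by about 18% when $\mu$ is varied by a factor of two. The logarithm in Eq. (5.1) cancels this dependence at $\mathcal O(\alpha_s)$.

Finally, consider the largest splitting allowed in [11]: $M_{S^+}=M_{S_R}=800$ GeV and $M_{S_I}=950$ GeV. Equation (3.13) gives $f^{(0)}=0.0623$ and $f^{(1)}=0.140$. The correction raises $F_Z(0)$ from $3.6\times10^{-3}\lambda_R/v$ to $4.3\times10^{-3}\lambda_R/v$. Raising $M$ to 3 TeV at fixed $\Delta_I$ lowers the one-loop value to $2.8\times10^{-4}\lambda_R/v$.

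## 6 Summary and conclusions

We have extended the color-octet contribution to the $H^+W^-Z(\gamma)$ vertex to two loops in QCD. The main findings are as follows.

- The ratio $F_Z(0)/\Delta\rho_S$ is fixed by tree-level parameters, to all orders in $\alpha_s$.
- The two-loop correction to $F_Z(0)$ is an enhancement for every spectrum, and is bounded by Eq. (3.12).
- Equation (3.21) gives the corrected form factors for $M_{H^+}<2M$. An octet-dominated $WZ$ width rises by 40–50% for $M_{H^+}\le M$.
- The octet decouples as $1/M^2$ for perturbative couplings.

Three limitations remain. The two-loop terms omit the power corrections listed below Eq. (3.21), and fixed-order results cannot be used close to the threshold $M_{H^+}=2M$. Two-loop effects of the scalar and Yukawa couplings are not included. The QCD correction to the top–bottom loop, which does not involve the octet, has not been computed here and is needed where that loop is comparable to the octet one.

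## A Appendix

### A.1 Commutators

Equations (2.5) and (3.3) give

$$
[T_Q,\Theta]=\Theta,\qquad[T_N,\Theta]=\Theta\big|_{\theta_R\leftrightarrow\theta_I},\qquad[T_-,\Theta]=-(\theta_R+\theta_I)(T_Q+T_N).\tag{A.1}
$$

We also have $\sum P_{ij}(T_-)_{ji}\Theta_{ij}=2(\theta_RP_{+R}+\theta_IP_{+I})$ and $\sum P_{ij}(T_N)_{ji}(T_N)_{ij}=2P_{RI}$. The part of Eq. (3.5) linear in $H^+$ is therefore $N_S/16\pi^2$ times

$$
(\theta_RP_{+R}+\theta_IP_{+I})\,\bar w^\mu(i\partial_\mu+b_\mu+n_\mu)H^++\big[\theta_IP_{+R}+\theta_RP_{+I}-(\theta_R+\theta_I)P_{RI}\big]H^+\bar w\cdot n.
$$

Collecting the terms in $\bar w\cdot n$ gives Eq. (3.6).

### A.2 The zero-momentum kernel

Write $P_i=\sqrt{xy}\,h_i(u)$, and in this subsection let $s=\sinh u$ and $c=\cosh u$. Using ${\rm Li}_2(1-e^{2u})=-u^2-2\int_0^ut\coth t\,dt$, Eq. (3.8) becomes

$$
h_0=2c-\frac{2u}{s},\qquad h_1=2c-\frac{4u}{s}+2u^2c\Big(\frac1{s^2}-2\Big)+8s\int_0^ut\coth t\,dt.\tag{A.2}
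$$

In these variables $-\partial_x\partial_yP_i=(h_i''-h_i)/(4\sqrt{xy})$. Differentiation gives

$$
h_0''-h_0=\frac{4(cs-u)}{s^3},\qquad h_1''-h_1=\frac{12\,(cs^2-2us+u^2c)}{s^4}.\tag{A.3}
$$

The integral in Eq. (3.10) equals $\mathcal W=3(cs-u)/(2s^3\sqrt{xy})$. Hence $-\partial_x\partial_yP=\frac13\mathcal W(1+a_sk)$ with $k=\frac12(h_1''-h_1)/(h_0''-h_0)$, which is the function in Eq. (3.10).

### A.3 The scalar two-point function

For $s>4M^2$ define

$$
\sigma=\sqrt{1-\frac{4M^2}{s}},\qquad\xi=\frac{1-\sigma}{1+\sigma},\qquad\ell=-\ln\xi,\qquad\eta=\frac{1+\sigma^2}{2\sigma}\ell-1.
$$

By unitarity, ${\rm Im}\,\mathcal B=\pi\sigma(1+a_sR)$, where $R$ is the correction to the decay of a colorless scalar into two octets. No three-gluon vertex occurs, so a gluon mass $m_g$ can serve as the infrared regulator. We split $R$ into virtual, soft and hard parts.

**Virtual part.** Subtracted at $s=0$, as Eq. (2.8) requires, the vertex correction is

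$$
\frac{a_s}{4}\big[B_0(0)-B_0(s)-2(s-2M^2)C_0(s)-4M^2C_0(0)\big].
$$

Here $B_0$ has two propagators of mass $M$, and $C_0$ is the on-shell triangle with gluon exchange. With the standard integrals [18], twice its real part is $a_sR_V$, where

$$
R_V=\frac{\sigma\ell}{2}-1-\eta\ln\frac{M^2}{m_g^2}+\frac{1+\sigma^2}{2\sigma}\Big[\frac{2\pi^2}{3}-\frac{\ell^2}{2}-2\ell\ln(1-\xi)+2{\rm Li}_2(\xi)\Big].\tag{A.4}
$$

**Soft part.** Gluons of energy below $E\ll M$ give the usual eikonal integral [18],

$$
R_S=\eta\ln\frac{4E^2}{m_g^2}+\frac\ell\sigma+\frac{1+\sigma^2}{2\sigma}\Big[-\frac{\pi^2}{3}-\frac{\ell^2}{2}-2\ell\ln(1-\xi)+2{\rm Li}_2(\xi)\Big].\tag{A.5}
$$

**Hard part.** For a pointlike scalar source the eikonal emission amplitude is exact. Let primes refer to the squared invariant mass $s'$ of the octet pair. Integrating over angles in the pair rest frame gives

$$
R_H=\frac2\sigma\int_{4M^2}^{s-2E\sqrt s}\!\frac{s'\sigma'\eta'\,ds'}{s\,(s-s')}
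=\frac2\sigma\int ds'\Big[\frac{\frac12(1+\sigma^2)\ell'-\sigma'}{s-s'}+\frac{\sigma'-\ell'}{s}\Big].
$$

With $\mathcal E=\ln(2E\sqrt s/M^2)$, the substitution $s'=M^2(1+t)^2/t$ yields

$$
\int\frac{\ell'\,ds'}{s-s'}=\ell^2-\frac{\pi^2}{6}+{\rm Li}_2(\xi^2)-\ell\mathcal E,\qquad
\int\frac{\sigma'\,ds'}{s-s'}=\sigma\Big(2\ln\frac{s\sigma}{M^2}-\mathcal E\Big)-\ell,
$$

and $\int(\sigma'-\ell')\,ds'=s\,(2\sigma-\ell)$. Therefore

$$
R_H=-2\eta\,\mathcal E+\frac{1+\sigma^2}{\sigma}\Big[\ell^2-\frac{\pi^2}{6}+{\rm Li}_2(\xi^2)\Big]-4\ln\frac{s\sigma}{M^2}+4.\tag{A.6}
$$

**Sum.** Both $m_g$ and $E$ cancel, leaving

$$
R=\frac{1+\sigma^2}{\sigma}J+\frac{2+\sigma^2}{2\sigma}\ell+3-3\ln\frac{s}{M^2}-4\ln\sigma,\tag{A.7}
$$

$$
J=4{\rm Li}_2(\xi)+2{\rm Li}_2(-\xi)-\ell\ln(1+\xi)-2\ell\ln(1-\xi).
$$

For $s\gg M^2$, $R\to3-\frac32\ln(s/M^2)$. With $\overline{\rm MS}$ couplings this becomes $5-\frac32\ln(s/\mu^2)$, which is free of mass singularities, as it must be.

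**Dispersion relation.** Set $\tau=s/4M^2$. Then $d\ell/d\tau=1/(\tau\sigma)$ and $dJ/d\ell=2\ln\sigma+\frac32\ln(s/M^2)-(2+\sigma^2)\ell/2\sigma$. Equation (A.7) can thus be written as

$$
\sigma R=\Big(2-\frac1\tau\Big)J+2(1-\tau)\frac{dJ}{d\tau}+3\sigma-\Big(3-\frac1\tau\Big)\frac\ell2.\tag{A.8}
$$

Let $z=(\sqrt{1-1/\tau}-1)/(\sqrt{1-1/\tau}+1)$, which equals $e^{2i\vartheta}$ below threshold. Define

$$
\mathcal K=-\tfrac32\zeta_3-6{\rm Li}_3(-z)-3{\rm Li}_3(z)+2\big[2{\rm Li}_2(-z)+{\rm Li}_2(z)\big]\ln z+\tfrac12\big[2\ln(1+z)+\ln(1-z)\big]\ln^2z.\tag{A.9}
$$

This combination is familiar from the two-loop photon self-energy [19]. It vanishes at $\vartheta=0$, and differentiation shows that it equals the integral (3.19b). It is even in $\vartheta$ and is analytic in $\tau$ away from the cut $\tau\ge1$.

On the upper side of the cut $\ln z=-\ell+i\pi$, so that

$$
{\rm Im}\,\mathcal K=\pi J,\qquad{\rm Im}(\vartheta\cot\vartheta)=-\frac{\pi\sigma}{2},\qquad{\rm Im}\,\vartheta^2=\frac{\pi\ell}{2}.
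$$

Since $\cot\vartheta\,\partial_\vartheta=2(1-\tau)\partial_\tau$, Eq. (A.8) shows that the square bracket in Eq. (3.19a) has imaginary part $\pi\sigma R$. The bracket vanishes at $\tau=0$ and has only logarithmic singularities at threshold and at infinity. It therefore equals the once-subtracted dispersion integral, which is the coefficient of $a_s$ in $\mathcal B(s)-\mathcal B(0)=\frac23\tau\phi$. This proves Eq. (3.19a).

### A.4 The function $\chi_1$

Consider a colored scalar with pole mass $M$ and an $\overline{\rm MS}$ trilinear coupling. According to Eqs. (7), (14) and (17)–(20) of [14], its $h\to\gamma\gamma$ amplitude is proportional to

$$
-\tfrac13\chi_0+a_s\Big[\mathcal F_a+\tfrac73\mathcal F_b+\tfrac14\chi_0\ln\frac{M^2}{\mu^2}\Big].
$$

Converting the coupling with Eq. (2.8) removes the logarithm and gives

$$
\chi_1=-3\mathcal F_a-7\mathcal F_b-\chi_0.\tag{A.10}
$$

In terms of harmonic polylogarithms of argument $z$,

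$$
\begin{aligned}
\mathcal F_a={}&-\frac{14z}{(z-1)^2}+\frac{z(3-8z+3z^2)}{(z-1)^3(z+1)}H_0-\frac{2z^2(5-11z)}{(z-1)^5}H_{0,0,0}+\frac{16z^2(1+z^2)}{(z-1)^5(z+1)}\mathcal H\\
&+\frac{z^2}{(z-1)^4}\Big[34H_{0,0}-24\zeta_3-8\big(\zeta_2H_0+4H_{0,-1,0}-H_{0,1,0}+H_{1,0,0}\big)\Big],\\
\mathcal F_b={}&\frac{6z^2}{(z-1)^3(z+1)}H_0-\frac{6z^2}{(z-1)^4}H_{0,0},\\
\mathcal H={}&\tfrac9{10}\zeta_2^2+2\zeta_3H_0+\zeta_2H_{0,0}+\tfrac14H_{0,0,0,0}+\tfrac72H_{0,1,0,0}-2H_{0,-1,0,0}+4H_{0,0,-1,0}-H_{0,0,1,0}.
\end{aligned}\tag{A.11}
$$

The series (3.16) follows from Eqs. (A3), (A9) and (A10) of [14].
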